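\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb,stmaryrd,cmll}
\newcommand{\kk}{\Bbbk}
\newcommand{\Ev}[1]{\kk\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\bool}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\To}{\Rightarrow}
\newcommand{\true}{\mathtt T}
\newcommand{\false}{\mathtt F}
\newcommand{\cond}{\mathtt{if}}
\newcommand{\probe}{\mathtt{probe}}
\newcommand{\pv}{\mathsf v}
\newcommand{\pd}{\mathsf d}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Prf}{\mathrm{Pr}}
\newcommand{\cPrf}{\overline{\mathrm{Pr}}}
\newcommand{\dir}{\mathrm{dir}\,}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Algebraic totality: completeness at all types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Tasson equipped finiteness spaces with an algebraic notion of totality and
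proved that the barycentric $\lambda$-calculus defines every total vector of
type $\bool^n\To\bool$. We treat all simple types, over any infinite field.
First, we compute the closure of the definable vectors at every type. It is
the whole totality candidate exactly at the types of order at most one, and
membership in it is NP-complete at a fixed type of order three. Second, we add
a single constant of order two and prove that every total vector of every type
is then the limit of a sequence of terms. Neither an additional constant nor
the limits can be avoided. Finally, we show that one additional axiom makes
the proofs of barycentric linear logic dense in the totality candidates,
exponentials included.
\end{abstract}

\section*{Introduction}

Linear logic (LL)~\cite{girard} borrows much of its vocabulary from linear
algebra. Ehrhard's finiteness spaces~\cite{ehrhard} justify this vocabulary:
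formul\ae\ become topological vector spaces, proofs become continuous linear
maps, and $\lambda$-terms become power series. Most vectors, however, do not
come from a proof. To discard some of them, Tasson~\cite{tasson} attached to
each formula $A$ a closed affine subspace $\T(A)$ of \emph{total} vectors. A
boolean $(x_t,x_f)$ is total when $x_t+x_f=1$, and a function is total when it
preserves totality. Barycentres of total vectors are total, so she added
barycentric sums to the syntax and asked whether every total vector is then
definable.

She proved that this is so at the types $\bool^n\To\bool$.
Hyvernat~\cite{hyvernat} gave a second proof and also described the definable
functions of these types over finite fields. The other types, and the
fragments of LL, were left open in~\cite{tasson}, and we know of no later
result on them. Related completeness theorems concern different models.
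Loader~\cite{loader}, and recently Tsukada, Asada and Hirata~\cite{tah}, use
totality to characterise multiplicative proofs with MIX. Valiron and
Zdancewic~\cite{vz} obtain definability at all types in vector spaces over a
finite field, with another exponential, for which all spaces are finite, and
without totality.

We prove three theorems about Tasson's model, over any infinite field.

\emph{The original calculus} (Theorem~\ref{th:def}). After an affine change of
coordinates, the points of the web of a simple type can be read as
propositions. A vector is total iff all the points of its support are
\emph{true}. It lies in the closure of the definable vectors iff they are all
\emph{derivable} in a system of five rules. At first order, truth and
derivability agree and the topology is discrete, which gives back Tasson's
theorem. At every higher-order type they differ.

\emph{Completeness at all types} (Theorem~\ref{th:comp}). One total functional
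accounts for the whole difference. It is
\[
\probe:(\bool\To\bool)\To\bool,\qquad
\probe(f)=\bigl(f(0,0)_t,\ 1-f(0,0)_t\bigr).
\]
Once it is added, every total vector of every simple type is the limit of a
sequence of terms. Constants of lower order would not suffice, and no
countable set of constants would remove the need for limits.

\emph{Linear logic} (Theorem~\ref{th:ll}). With one additional axiom, proofs
are dense in $\T(A)$ for every formula built from $1$ and $\bot$ by
multiplicative, additive and exponential connectives. They exhaust $\T(A)$
when $A$ contains no $\oc$.

Several ideas have precedents. Our five rules are a variant of de Carvalho's
non-idempotent intersection types~\cite{carvalho}, whose inhabitation problem
is decidable by Bucciarelli, Kesner and Ronchi Della Rocca~\cite{bkr}.
Reducing a partition problem to multiplicative provability is a classical
method~\cite{lw}. Extending a language to fit its model goes back to
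Plotkin~\cite{plotkin}, and $\probe$ resembles the operator \texttt{catch}
of~\cite{ccf}. Building elements and tests by a simultaneous induction is the
pattern of the Kleene--Kreisel density theorem (see~\cite{berger}) and of
definability in the resource calculus with tests~\cite{bcem}. Our calculus has
no derivatives, so we extract coefficients by interpolation and must control
the convergence of the interpolants.

\medskip\noindent\textbf{Outline.} Section~\ref{s:fin} recalls the model and
introduces the new coordinates. Section~\ref{s:def} computes the closure of
the barycentric calculus. Section~\ref{s:comp} proves completeness at all
simple types, and Section~\ref{s:ll} deals with LL. Three proofs are deferred
to the annexes.

\section{Finiteness spaces and totality}\label{s:fin}

\textbf{Notations:} The field $\kk$ is infinite and discrete, of any
characteristic. We write $\M(J)$ for the set of finite multisets over $J$. For
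$\mu\in\M(J)$, the underlying set is $|\mu|$, and we put
$\mu!=\prod_a\mu(a)!$ and $x^\mu=\prod_a x_a^{\mu(a)}$. Inside a multiset,
$a^j$ stands for $j$ copies of $a$.

\subsection{Simple types}

A \textbf{finiteness space} $A$ has a countable \emph{web} $|A|$ of
\emph{points} and two families of subsets, called \emph{finitary} and
\emph{antifinitary}. Each family consists of all the sets whose intersection
with every member of the other is finite. The space $\Ev A$ consists of the
$x\in\kk^{|A|}$ whose support $|x|$ is finitary. The subspaces
$V_{J'}=\{x\mid |x|\cap J'=\emptyset\}$, for $J'$ antifinitary, form a basis of
neighbourhoods of $0$. Coordinates are continuous and every vector is the
limit of its finite truncations. Hence, for $S\subseteq|A|$, the set
$\{x\in\Ev A\mid |x|\subseteq S\}$ is the closed span of the basic vectors
$e_a$, $a\in S$.

\textbf{Simple types} are given by $A::=\bool\mid A\To A$. The order of $\bool$
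is $0$ and that of $A\To B$ is $\max(1+\mathrm{ord}\,A,\mathrm{ord}\,B)$. We
put $\bool_1=\bool\To\bool$ and $\bool_2=\bool_1\To\bool$. The web of $\bool$
has two points. The web of $A\To B$ is $\M(|A|)\times|B|$, and a subset $R$ of
it is finitary iff
\begin{equation}\label{eq:fin}
R\cap(\M(J)\times K')\text{ is finite for all finitary $J$ and antifinitary $K'$.}
\end{equation}
A vector $f\in\Ev{A\To B}$ is a \textbf{power series}, acting by
$f(x)_b=\sum_\mu f_{(\mu,b)}x^\mu$. On $\kk^J$, with $J$ finitary, each
coordinate of $f$ is a polynomial. As $\kk$ is infinite, $f$ is determined by
its action.

We use the following facts from~\cite{ehrhard}. Power series form a cartesian
closed category. Those which are homogeneous of degree one are the continuous
linear maps. Precomposition with a power series, and postcomposition with a
continuous linear map, are continuous linear operations. A power series need
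not be continuous, but it behaves well on sequences.

\begin{lemma}[Sequences]\label{l:seq}
\begin{enumerate}
\item $x_n\to x$ iff $\bigcup_n|x_n|$ is finitary and each coordinate of $x_n$
is eventually equal to that of $x$.
\item If $f_n\to f$ in $\Ev{A\To B}$ and $x_n\to x$ in $\Ev A$, then
$f_n(x_n)\to f(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. If $x_n\to x$ and $J'$ is antifinitary, almost all $x_n$ agree with $x$ on
$J'$. So $J'\cap\bigcup_n|x_n|$ is finite. Singletons give the condition on
coordinates. Conversely, under the two conditions, only finitely many
coordinates in $J'$ are ever non-zero, and they stabilise.

2. The sets $R=\bigcup_n|f_n|$ and $J=\bigcup_n|x_n|$ are finitary. All the
$f_n(x_n)$ are supported in $\{b\mid\exists\mu\in\M(J),\ (\mu,b)\in R\}$, which
is finitary by~\eqref{eq:fin}. For a fixed $b$ there are finitely many such
$\mu$, so $f_n(x_n)_b$ is eventually $f(x)_b$.\qed
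\end{proof}

\subsection{The barycentric lambda-calculus}

The calculus $\Lambda$ is the simply typed $\lambda$-calculus with constants
$\true,\false:\bool$, a conditional $\cond(M,N,P)$ on booleans, and sums
$\sum_i\alpha_iM_i$ of terms of one type, where $\sum_i\alpha_i=1$. Sums are
interpreted by barycentres, and
\[
\sem\true=(1,0),\qquad\sem\false=(0,1),\qquad\cond(x,y,z)=x_t\,y+x_f\,z.
\]
The grammar of~\cite{tasson} forbids sums in some linear positions, which does
not change the set $\Def(A)$ of denotations of closed terms of type $A$. These
denotations are called \textbf{definable}. They belong to the \textbf{totality
candidate} $\T(A)$, where~\cite[\S2]{tasson}
\[
\T(\bool)=\{x\mid x_t+x_f=1\},\qquad
\T(A\To B)=\{f\mid f(\T(A))\subseteq\T(B)\}.
\]

\subsection{Centred coordinates}

We describe a boolean by its \emph{value} $x_\pv=x_t$ and its \emph{defect}
$x_\pd=1-x_t-x_f$. This change of coordinates is an affine involution
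$\theta_\bool$ of $\kk^2$. Put $\theta_{A\To B}(f)=\theta_B\circ
f\circ\theta_A$. By induction, each $\theta_A$ is a continuous affine
involution of $\Ev A$, and $\theta(f)(\theta(x))=\theta(f(x))$. So $\theta$
respects application, abstraction, barycentres, limits and closures.

\emph{Until the end of Section~\ref{s:comp}, we transport the model along
$\theta$.} The spaces and the inductive clause for totality are unchanged. The
web of $\bool$ is now $\{\pv,\pd\}$, and the letter $o$ ranges over it. We have
$\T(\bool)=\{x\mid x_\pd=0\}$ and
\begin{equation}\label{eq:if}
\sem\false=0,\quad\sem\true=e_\pv,\quad
\cond(x,y,z)=x_\pd e_\pd+x_\pv\,y+(1-x_\pv-x_\pd)\,z.
\end{equation}
The former origin of $\Ev\bool$ has become $e_\pd$.

\begin{lemma}[Operations]\label{l:op}
Denotations of terms, open or closed, are stable under all linear
combinations. The map $x\mapsto x_\pd e_\pd$ is definable. So are the maps
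$(x,y)\mapsto x_o\,y$ of type $\bool\To A\To A$, for all $A$ and $o$.
\end{lemma}
\begin{proof}
The term $\lambda\vec x.\false$ denotes $0$, so every linear combination is a
barycentre. For $A=\bool$, Equation~\eqref{eq:if} gives
\begin{gather*}
x_\pd e_\pd=\cond(x,0,0),\qquad x_\pv y=\cond(x,y,0)-\cond(x,0,0),\\
x_\pd y=y+\cond(x,0,0)-\cond(x,y,y).
\end{gather*}
For other types $A$, use $\eta$-expansion.\qed
\end{proof}

\begin{definition}
The point $\pv$ is \textbf{true} and $\pd$ is \textbf{false}. A point
$(\mu,b)$ is false if all the elements of $\mu$ are true and $b$ is false.
Otherwise it is true.
\end{definition}

\begin{proposition}[Totality]\label{p:tot}
A vector is total iff all the points of its support are true. In particular,
$\T(A)$ is a closed linear subspace.
\end{proposition}
\begin{proof}
This is clear for $\bool$. By induction, $f$ is total iff $f(x)_b=0$ for all
false $b$ and all $x$ with true support. Since $\kk$ is infinite, this means
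that $f_{(\mu,b)}=0$ for all false $(\mu,b)$.\qed
\end{proof}

\section{The closure of the barycentric calculus}\label{s:def}

\subsection{Derivable points}

To each variable $x:A$ and each $a\in|A|$ we attach an indeterminate $x_a$.
Each coordinate $\sem M_b$ of an open term is a power series in these
indeterminates. A \textbf{judgement} $m\vdash b$ consists of a monomial $m$ in
them and a point $b$ of a specified type.

\begin{definition}
Judgements are derived by the well-typed instances of the rules
\begin{gather*}
\frac{}{1\vdash\pv}\,(\mathrm{one})\qquad
\frac{m\vdash o\quad m'\vdash o'}{mm'\vdash o'}\,(\mathrm{mul})\qquad
\frac{}{x_a\vdash a}\,(\mathrm{var})\qquad
\frac{m\,x^\mu\vdash b}{m\vdash(\mu,b)}\,(\mathrm{abs})\\[1ex]
\frac{m_0\vdash([a_1,\dots,a_r],b)\qquad m_1\vdash a_1\quad\cdots\quad
m_r\vdash a_r}{m_0m_1\cdots m_r\vdash b}\,(\mathrm{app})
\end{gather*}
In (abs), the variable $x$ does not occur in $m$. In (app), we allow $r=0$,
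and we require the integer $\mu!/\nu!$ to be non-zero in $\kk$, where
$\mu=[a_1,\dots,a_r]$ and $\nu=[(m_1,a_1),\dots,(m_r,a_r)]$. This condition is
void in characteristic $0$.

A point $a$ is \textbf{derivable} if $1\vdash a$ is. A derivation is
\textbf{normal} if the first premise of an (app) never comes from an (abs).
\end{definition}

\begin{theorem}[Definability]\label{th:def}
For every simple type $A$, the closure of $\Def(A)$ is
\[
\{x\in\Ev A\mid\text{all the points of }|x|\text{ are derivable}\}.
\]
\end{theorem}

The side condition of (app) comes from the multinomial formula. For a finite
family of scalars $t=(t_{m,a})$,
\begin{equation}\label{eq:multi}
\prod_a\Bigl(\sum_m t_{m,a}\,m\Bigr)^{\mu(a)}
=\sum_\nu\frac{\mu!}{\nu!}\;t^\nu\,m_1\cdots m_r,
\end{equation}
where $\nu=[(m_1,a_1),\dots,(m_r,a_r)]$ ranges over the multisets such that
$[a_1,\dots,a_r]=\mu$.

\begin{lemma}[Soundness]\label{l:sound}
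If the monomial $m$ occurs in $\sem M_b$, then $m\vdash b$ has a normal
derivation.
\end{lemma}
\begin{proof}
By $\eta$-expansion, we may assume that all the sums in $M$ have type $\bool$.
We regard sums and conditionals as first-order function symbols and take the
$\beta$-normal form. The function part of each application is then a variable
or an application. We argue by induction on such terms. Variables and
applications will yield derivations ending with (var) and (app) respectively,
which ensures normality.

Variables, abstractions and $\true$ correspond to (var), (abs) and (one). No
monomial occurs in $\sem\false$. A monomial of a sum occurs in one of the
summands. By~\eqref{eq:if}, the coordinate $\cond(x,y,z)_o$ is a linear
combination of products of coordinates of $x,y,z$, each product having a
factor of index $o$. So (mul) handles the conditional.

Finally, $\sem{MN}_b=\sum_\mu\sem M_{(\mu,b)}\prod_a\sem N_a^{\mu(a)}$. Set to
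zero all the indeterminates that do not divide $m$. By~\eqref{eq:fin}, this
becomes a finite sum of products of polynomials. Expand it
by~\eqref{eq:multi}. If $m$ occurs, then $m=m_0m_1\cdots m_r$, where $m_0$
occurs in $\sem M_{(\mu,b)}$, each $m_i$ occurs in $\sem N_{a_i}$, and
$\mu!/\nu!\neq0$ in $\kk$. So (app) applies.\qed
\end{proof}

Call a vector \textbf{approachable} if it is the limit of a sequence of
definable vectors. By abstraction, this notion also applies to functions of
finitely many variables. By Lemmas~\ref{l:seq} and~\ref{l:op}, approachable
functions are stable under pointwise application and linear combinations.

\begin{lemma}[Projections]\label{l:proj}
For every $a\in|A|$, the map $x\mapsto x_ae_a$ is approachable.
\end{lemma}
\begin{proof}
For $t\in\kk^{|A|}$, let $\Delta_t(x)=(t_cx_c)_{c}$. The $t$ for which
$\Delta_t$ is definable form a subalgebra $\mathcal D_A$ of $\kk^{|A|}$
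containing the constants. We show by induction on $A$ that $\mathcal D_A$
separates points. By Lagrange interpolation, it then contains an extension of
every function on a finite subset of $|A|$.

For $\bool$, use $x\mapsto x_\pd e_\pd$. If $t\in\mathcal D_A$ and
$t'\in\mathcal D_B$, the map $f\mapsto\Delta_{t'}\circ f\circ\Delta_t$ shows
that $(\mu,b)\mapsto t^\mu t'_b$ is in $\mathcal D_{A\To B}$. Consider distinct
points $(\mu,b)$ and $(\mu',b')$. If $b\neq b'$, take $t=1$ and
$t'_b\neq t'_{b'}$. If $\mu\neq\mu'$, take $t'=1$ and $t$ with
$t^\mu\neq t^{\mu'}$. Such a $t$ exists because $\kk$ is infinite and $t$ can
be prescribed on $|\mu|\cup|\mu'|$.

Now enumerate $|A|$ and choose $t(n)\in\mathcal D_A$ equal to the indicator of
$a$ on the first $n$ points. The supports of the $\Delta_{t(n)}$ are contained
in that of the identity, so Lemma~\ref{l:seq} gives convergence.\qed
\end{proof}

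\begin{lemma}[Monomials]\label{l:mono}
If $m\vdash a$ is derivable, then the function $m\,e_a$ is approachable.
\end{lemma}
\begin{proof}
We use induction on the derivation. Rule (one) is the term $\true$. Rule (mul)
follows from Lemma~\ref{l:op} and (var) from Lemma~\ref{l:proj}. Rule (abs) is
currying.

For (app), apply $m_0e_{(\mu,b)}$ to $\sum t_{m,a}\,m\,e_a$, where $(m,a)$
ranges over the distinct elements of $\nu$. The result is approachable for all
scalars $t_{m,a}$. It equals $m_0e_b$ multiplied by~\eqref{eq:multi}, so it is
a polynomial in $t$. Over an infinite field, the coefficients of a polynomial
are linear combinations of its values. Hence the coefficient
$\frac{\mu!}{\nu!}m_0\cdots m_re_b$ of $t^\nu$ is approachable, and the side
condition allows us to divide.\qed
\end{proof}

\begin{proof}[Theorem~\ref{th:def}]
The set in the statement is the closed span of the $e_a$ with $a$ derivable.
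It contains $\Def(A)$ by Lemma~\ref{l:sound}. The closure of $\Def(A)$ is a
closed linear subspace, and it contains these $e_a$ by Lemma~\ref{l:mono}.\qed
\end{proof}

Lemmas~\ref{l:mono} and~\ref{l:sound} also show that every derivable point has
a normal derivation.

\subsection{Truth versus derivability}

\begin{example}\label{ex:first}
\emph{First order.} Types of order at most one have the form
$\bool\To\cdots\To\bool$. Their webs are antifinitary, so their spaces are
discrete. A point $(\mu_1,\dots,\mu_n,o)$ is true iff $o=\pv$ or some $\mu_i$
contains $\pd$. Such a point is derivable: start from (one) or from an axiom
$x_\pd\vdash\pd$, bring in the other factors by (mul), and abstract. Hence
$\Def(A)=\T(A)$, which is the theorem of~\cite{tasson}.
\end{example}

\begin{example}\label{ex:second}
\emph{Second order.} Let $c=([\pd],\pv)$. The point $a_0=([c],\pv)$ of
$\bool_2$ is true. A normal derivation of it would end with (abs), from
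$g_c\vdash\pv$. Follow the factor $g_c$ upwards through the rules (mul). We
reach an (app) with first premise $g_c\vdash c$ and second premise
$1\vdash\pd$. But $\pd$ is not derivable, since $e_\pd$ is not total. So $a_0$
is not derivable.
\end{example}

\begin{proposition}[Obstructions]\label{p:obs}
Let $A$ be any type of order at least two.
\begin{enumerate}
\item $\Def(A)$ is not dense in $\T(A)$.
\item If $\Lambda$ is extended by countably many constants, with arbitrary
denotations, some vector of $\T(A)$ is still not the denotation of a term.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $A'\lhd A$ if $A'$ is a retract of $A$ through definable continuous
linear maps. The maps $y\mapsto\lambda x.y$ and $f\mapsto f(0)$ give
$B\lhd A\To B$. Also, $A'\lhd A$ and $B'\lhd B$ imply $A'\To B'\lhd A\To B$. By
induction, $\bool\lhd A$ for all $A$, and $\bool_i\lhd A$ when $A$ has order at
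least $i\in\{1,2\}$. The maps involved preserve totality, definability and
closures, so we may assume $A=\bool_2$. The first claim then follows from
Example~\ref{ex:second}.

For the second, let $J=\{([([\pv^j],\pv)],\pv)\mid j\geq0\}$. This is the
support of the definable map $f\mapsto f(e_\pv)_\pv\,e_\pv$, so
$\kk^J\subseteq\T(\bool_2)$. Up to the choice of their scalars, closed terms
have countably many shapes. Let $\sigma$ be a shape with $r$ free scalars. By
Lemma~\ref{l:op}, these scalars can be supplied as the values of $r$ boolean
variables. Hence each coordinate of the denotation is a polynomial in them.

Choose pairwise disjoint sets $J_\sigma\subseteq J$, where $J_\sigma$ has $r+1$
elements. Any $r+1$ polynomials in $r$ variables satisfy a non-zero polynomial
relation, and $\kk$ is infinite. So some $x_\sigma\in\kk^{J_\sigma}$ is not the
restriction of the denotation of any term of shape $\sigma$. A vector of
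$\kk^J$ that extends all the $x_\sigma$ is total and is denoted by no term.\qed
\end{proof}

Truth of a point can be checked in linear time. Derivability is harder.

\begin{proposition}[Complexity]\label{p:np}
Let multisets be written as lists. For each type $A$, deciding whether $e_a$
is in the closure of $\Def(A)$, given $a\in|A|$, is in NP. For
$A=\bool_2\To\bool_1\To\bool$ the problem is NP-complete, even on true points.
\hfill\textup{(Proof in Annex~\ref{a:np})}
\end{proposition}

\section{Completeness at all types}\label{s:comp}

Let $\Lambda^+$ be $\Lambda$ with the constant $\probe:\bool_2$. In centred
coordinates,
\[
\probe(f)=f(e_\pd)_\pv\;e_\pv .
\]
This continuous linear map takes only total values. So all the closed terms of
$\Lambda^+$ are total.

\begin{theorem}[Completeness]\label{th:comp}
Let $A$ be any simple type. A vector of $\Ev A$ is total iff it is the limit of
a sequence of denotations of closed terms of $\Lambda^+$.
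\end{theorem}

By Example~\ref{ex:first}, total constants of order at most one add nothing to
$\Lambda$. Proposition~\ref{p:obs} therefore shows that the number and the
order of the added constants are minimal, and that limits are necessary.

Let us prepare the approximating terms. For $n\geq1$, fix a set $G_n$ of $n+1$
scalars containing $0$. Define finite sets, which increase to the webs, by
$W_n(\bool)=\{\pv,\pd\}$ and
\[
W_n(A\To B)=\{(\mu,b)\mid|\mu|\subseteq W_n(A),\ b\in W_n(B),\
\mu(a)\leq n\text{ for all }a\}.
\]
Let $w_n$ be the projection onto the coordinates in $W_n$. By
Lemma~\ref{l:seq}, $w_n\to\id$.

For $f\in\Ev{A\To B}$, let $L_nf$ be the unique vector supported in
$W_n(A\To B)$ that agrees with $w_n\circ f$ on the grid $G_n^{W_n(A)}$. It is
given by Lagrange interpolation in each variable. The map $L_n$ is linear and
continuous, because it is built from finitely many evaluations.

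\begin{lemma}[Interpolation]\label{l:int}
For $C=A\To B$, we have $L_n\to\id$ in $\Ev{C\To C}$.
\end{lemma}
\begin{proof}
If $|\mu|\not\subseteq W_n(A)$ or $b\notin W_n(B)$, then $L_ne_{(\mu,b)}=0$.
Otherwise, $L_n$ replaces each factor $y_a^{\mu(a)}$ of $y^\mu$ by its
remainder modulo $\prod_{t\in G_n}(y_a-t)$. For large $n$ this changes nothing,
so each entry of $L_n$ is eventually that of the identity.

The remainder has degree at most $\mu(a)$. If $\mu(a)>0$, it has no constant
term, because $0\in G_n$. So the matrices of all the $L_n$ are supported in the
relation
\[
(\mu,b)\succ(\mu',b)\iff|\mu'|=|\mu|\text{ and }\mu'\leq\mu .
\]
By Lemma~\ref{l:seq} and~\eqref{eq:fin}, it remains to show that $\succ$ meets
$U\times U'$ in a finite set, for $U$ finitary and $U'$ antifinitary in $C$.

Let $U^-$ be the image of $U$ under $\succ$. Let $J$ be finitary in $A$ and $K'$
antifinitary in $B$. Each element of $U^-\cap(\M(J)\times K')$ comes from the
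finite set $U\cap(\M(J)\times K')$, and each point has finitely many images. So
$U^-$ is finitary and $U^-\cap U'$ is finite. Finally, the preimages in $U$ of a
point $(\mu',b)$ lie in the finite set $U\cap(\M(|\mu'|)\times\{b\})$.\qed
\end{proof}

We define continuous linear endomorphisms $i_n,q_n$ at every type. Both are the
identity at $\bool$. At $A\To B$,
\[
i_n(f)=i_n\circ(w_nf)\circ q_n,\qquad q_n(f)=L_n(q_n\circ f\circ i_n).
\]
For $a\in W_n(A)$, we put $\varepsilon_a=i_n(e_a)$ and $\varphi_a(x)=q_n(x)_a$,
leaving $n$ implicit. Since $i_n=i_nw_n$, we have
\begin{equation}\label{eq:in}
i_n(x)=\sum_{a\in W_n(A)}x_a\,\varepsilon_a .
\end{equation}

\begin{lemma}[Approximate identity]\label{l:id}
At every type, $i_n\to\id$ and $q_n\to\id$.
\end{lemma}
\begin{proof}
At $A\To B$, each of $i_n$ and $q_n$ is a fixed $\lambda$-term applied to three
maps. These are $w_n$ or $L_n$, and two maps already defined at $A$ and $B$.
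The term yields the identity when its three arguments are identities. We
conclude by induction, using Lemmas~\ref{l:seq} and~\ref{l:int}.\qed
\end{proof}

\begin{lemma}[Elements and tests]\label{l:tests}
Let $a\in W_n(A)$. The following are definable in $\Lambda^+$:
\begin{enumerate}
\item the vector $\varepsilon_a$ and the map $x\mapsto\varphi_a(x)\,e_\pv$, if
$a$ is true;
\item the maps $z\mapsto z_\pd\,\varepsilon_a$ (where $z:\bool$) and
$x\mapsto\varphi_a(x)\,e_\pd$, if $a$ is false.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the type, the case of $\bool$ being Lemma~\ref{l:op}. By the
same lemma, either conclusion allows us to multiply any term by
$\varphi_a(x)$. Let $c=(\mu,b)\in W_n(A\To B)$.

\emph{Elements.} By definition,
$\varepsilon_c(x)=\prod_a\varphi_a(x)^{\mu(a)}\,\varepsilon_b$. There are three
cases.
\begin{itemize}
\item If $b$ is true, so is $c$. We multiply the definable vector
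$\varepsilon_b$ by all the factors.
\item If $c$ is false, so is $b$. We multiply $z_\pd\varepsilon_b$ by all the
factors and obtain $z_\pd\varepsilon_c(x)$.
\item Otherwise $c$ is true, $b$ is false, and some $a\in|\mu|$ is false.
Substituting $\varphi_a(x)e_\pd$ for $z$ in $z_\pd\varepsilon_b$ gives
$\varphi_a(x)\varepsilon_b$. We multiply this by the remaining factors.
\end{itemize}

\emph{Tests.} In one variable, each coefficient of the interpolant is a fixed
linear combination of the values on $G_n$, and the constant coefficient is the
value at $0$. Applying this to each variable, we find scalars $\gamma_y$,
independent of $f$, such that
\begin{equation}\label{eq:test}
\varphi_c(f)=\sum_{y}\gamma_y\,\varphi_b\bigl(f(u_y)\bigr),\qquad
u_y=\sum_{a\in|\mu|}y_a\varepsilon_a,
\end{equation}
where $y$ ranges over the maps $|\mu|\to G_n$.

If $c$ is false, then all $a\in|\mu|$ are true, so $u_y$ is definable. Moreover
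$b$ is false, so $f\mapsto\varphi_b(f(u_y))e_\pd$ is definable. Summing gives
$\varphi_c(f)e_\pd$.

If $c$ is true, $u_y$ need not be total. However, the map
\[
h_y(z)=\sum_{a\in|\mu|\text{ true}}y_a\varepsilon_a
+\sum_{a\in|\mu|\text{ false}}y_a\,z_\pd\varepsilon_a
\]
is definable, and $h_y(e_\pd)=u_y$. Therefore
\[
\varphi_c(f)\,e_\pv=\sum_y\gamma_y\;
\probe\bigl(\lambda z.\ \varphi_b(f(h_y(z)))\,e_\pv\bigr)
\]
is definable too.\qed
\end{proof}

\begin{proof}[Theorem~\ref{th:comp}]
Limits of terms are total because $\T(A)$ is closed. Conversely, let $x$ be
total. By Proposition~\ref{p:tot}, only true points contribute to the finite
sum~\eqref{eq:in}. So $i_n(x)$ is definable in $\Lambda^+$ by
Lemma~\ref{l:tests}. By Lemmas~\ref{l:id} and~\ref{l:seq}, $i_n(x)\to x$.\qed
\end{proof}

\begin{example}
The total vector $e_{a_0}$ of Example~\ref{ex:second} returns the coefficient
of $X$ in the polynomial $f(Xe_\pd)_\pv$. Choose scalars $\gamma_t$ such that
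$P'(0)=\sum_{t\in G_n}\gamma_tP(t)$ whenever $\deg P\leq n$. The $n$-th
approximant of $e_{a_0}$ is
\[
\lambda f.\sum_{t\in G_n}\gamma_t\;\probe\bigl(\lambda z.\,f(t\,z_\pd e_\pd)\bigr).
\]
\end{example}

\section{Completeness for linear logic}\label{s:ll}

We return to the original coordinates. Formul\ae\ are built from $1,\bot$ by
$\otimes,\parr,\oplus,\with,\oc,\wn$, and $\bool=1\oplus1$. \textbf{Barycentric
LL} is the sequent calculus of LL with cut, MIX, the axiom $\vdash\bot$, and
barycentric sums of proofs of a common sequent. By induction, every formula is
provable in it.

\subsection{Totality candidates}

We recall what we need from~\cite{ehrhard} and~\cite[\S\S1--2]{tasson}. The
space $\Ev{A^\perp}$ is the topological dual of $\Ev A$. The tensor rule and
MIX produce $x\otimes y=(x_ay_b)_{a,b}$, in $\Ev{A\otimes B}$ and
$\Ev{A\parr B}$ respectively. This product is separately continuous. The
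antifinitary sets of $A\parr B$ are the subsets of the products $J'\times K'$
of antifinitary sets.

Promotion produces $x^\oc=(x^\mu)_\mu$. The space $\Ev{\wn A}$ consists of the
scalar power series on $\Ev{A^\perp}$. For $J'$ antifinitary in $A$, the series
that vanish on $\kk^{J'}$ form a basic neighbourhood of $0$. Weakening gives the
constant $1$, dereliction turns $x$ into the linear form
$\hat x=\langle-,x\rangle$, and contraction is the product.

The \emph{polar} of $S\subseteq\Ev A$ is
$S^\bullet=\{x'\mid\forall x\in S,\ \langle x',x\rangle=1\}$. When
$S^\bullet\neq\emptyset$, the set $S^{\bullet\bullet}$ is the closed affine hull
of $S$~\cite[\S2.1]{tasson}. Totality is determined by
\begin{gather*}
\T(1)=\{1\},\qquad\T(A^\perp)=\T(A)^\bullet,\qquad\T(A\with B)=\T(A)\times\T(B),\\
\T(A\otimes B)=\{x\otimes y\mid x\in\T(A),\,y\in\T(B)\}^{\bullet\bullet},\quad
\T(\oc A)=\{x^\oc\mid x\in\T(A)\}^{\bullet\bullet}.
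\end{gather*}
Proofs denote total vectors, so $\T(A)$ and $\T(A^\perp)$ are never empty. We
write $D_A=\dir\T(A)$ for the direction of $\T(A)$, and $U_A$ for its linear
span. Then
\begin{equation}\label{eq:ann}
U_{A^\perp}\text{ is the annihilator of }D_A .
\end{equation}
One inclusion is clear. For the other, fix $p\in\T(A)$ and $p'\in\T(A^\perp)$.
If $x'$ annihilates $D_A$, then $x'+(1-\langle x',p\rangle)p'$ is total.

The next two lemmas make up for the discontinuity of promotion. They are proved
in Annex~\ref{a:ll}. A subspace is \textbf{split} if it is the image of a
continuous linear projector.

\begin{lemma}[Splitting]\label{l:split}
For every formula $A$, the subspace $D_A$ is split.
\end{lemma}

\begin{lemma}[Promotion]\label{l:prom}
Let $S$ be a non-empty affine subspace of $\Ev A$ whose closure $\overline S$
has a split direction. For every $x\in\overline S$, the vector $x^\oc$ is in the
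closed affine hull of $\{y^\oc\mid y\in S\}$.
\end{lemma}

\subsection{One more axiom}

Put $\delta=\true-\false\in\Ev\bool$.

\begin{example}
\emph{Barycentric LL is incomplete.} A vector of $\bool\parr\bool$ is total iff
its coordinates add up to $1$. So conjunction,
$x\mapsto(x_{tt},\,x_{tf}+x_{ft}+x_{ff})$, is total in
$(\bool\parr\bool)\multimap\bool$. It sends $\delta\otimes\delta$ to $\delta$.

On the other hand, every proof of $\vdash\bool^\perp\otimes\bool^\perp,\Gamma$,
where $\Gamma$ is empty, $1$ or $\bool$, annihilates $\delta\otimes\delta$. Cuts
can be eliminated as usual, since they commute with sums by bilinearity. If a
cut-free proof ends with a sum, MIX or $\oplus$, we use induction. Otherwise it
ends with a tensor rule, one premise of which is $\vdash\bool^\perp$. By
totality this premise denotes $(1,1)$, which annihilates $\delta$.
\end{example}

Let $\mathrm{LL}^+$ be barycentric LL with an axiom $\vdash\bool,\oc1$ denoting
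\[
\Theta=\false\otimes1^\oc+\delta\otimes0^\oc .
\]
This vector is total, because cutting it with $(1,1)$, the only total vector of
$\bool^\perp$, gives $1^\oc$. Let $\Prf(A)\subseteq\T(A)$ be the affine space of
denotations of proofs of $A$ in $\mathrm{LL}^+$, and let $\cPrf(A)$ be its
closure.

\begin{theorem}[Completeness for LL]\label{th:ll}
For every formula $A$, we have $\cPrf(A)=\T(A)$. If $A$ contains no $\oc$, then
$\Prf(A)=\T(A)$.
\end{theorem}

The axiom is used only through the following lemma.

\begin{lemma}[Mixing]\label{l:mix}
Let $x,x'\in\cPrf(A)$ and let $y\in\Ev B$ be arbitrary. Then
$(x-x')\otimes y\in\dir\cPrf(A\parr B)$.
\end{lemma}
\begin{proof}
A proof of $\vdash\wn\bot,B$ denotes a power series $g:\kk\to\Ev B$. Let $Q(B)$
be the affine space of the vectors $g(0)$. By weakening, it contains $\Prf(B)$.
It also contains $0$, since for $p\in\Prf(B)$ the $\bot$ rule and dereliction
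give $g(t)=tp$. So it is a linear subspace.

We show by induction that $Q(B)$ is dense in $\Ev B$. The rules of LL, followed
by contraction on $\wn\bot$, act on the series $g$ pointwise. The units are
clear. For the additives, $Q$ contains $(y,0)$ and $(0,z)$, where $y$ and $z$
range over the sets $Q$ of the subformul\ae. For the multiplicatives, it
contains $y\otimes z$. For $\wn B$, it contains the products
$\hat y_1\cdots\hat y_r$ with $y_i\in Q(B)$ and $r\geq0$. In each of these cases,
separate continuity puts all the basic vectors in the closure. For $\oc B$, the
set $Q$ contains $y^\oc$ for $y\in Q(B)$. By Lemma~\ref{l:prom}, its closure
contains $y^\oc$ for all $y$. When $J$ is finite, the $y^\oc$ with $y\in\kk^J$
span a dense subspace of $\kk^{\M(J)}$, because distinct monomials are linearly
independent functions. So the closure again contains all the basic vectors.

By separate continuity, we may now assume that $x,x'\in\Prf(A)$ and $y=g(0)$.
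The rules $\bot$ and $\with$ give a proof of $\vdash\bool^\perp,A$ that sends
$\true$ to $x$ and $\false$ to $x'$. Cutting this proof and $g$ against $\Theta$
gives $x'\otimes g(1)+(x-x')\otimes y$. Cutting them against the proof
$\false\otimes1^\oc$ gives $x'\otimes g(1)$. We subtract.\qed
\end{proof}

\begin{proof}[Theorem~\ref{th:ll}]
We prove $\T\subseteq\cPrf$ by induction on the formula. The units and $\with$
are immediate. The candidate $\T(A\oplus B)$ is the closed affine hull of the
vectors $(x,0)$ and $(0,y)$ with $x,y$ total, since their polar is
$\T(A^\perp)\times\T(B^\perp)$. Likewise, $\T(A\otimes B)$ is the closed affine
hull of the $x\otimes y$. Continuity in each argument settles these two cases.
The case of $\oc A$ follows from Lemmas~\ref{l:split} and~\ref{l:prom} with
$S=\Prf(A)$.

\emph{Case $A\parr B$.} Fix $p\in\Prf(A)$ and $q\in\Prf(B)$, so that
$p\otimes q\in\Prf(A\parr B)$. Let $z$ be total and put $z_0=z-p\otimes q$. By
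Lemma~\ref{l:mix} and the induction hypothesis, it suffices to approximate $z_0$
by the subspace
\[
D_A\otimes\Ev B+\Ev A\otimes D_B .
\]
(In finite dimension, this description is familiar from the theory of
higher-order quantum maps, see~\cite{jencova}.) Let $J',K'$ be antifinitary.
Restriction maps $\Ev A$ and $\Ev B$ onto the spaces $E$ and $E'$ of finitely
supported families on $J'$ and $K'$. Let $D\subseteq E$ and $D'\subseteq E'$ be
the images of $D_A$ and $D_B$. The restriction $z_1$ of $z_0$ to $J'\times K'$
has finite support, so it lies in the algebraic tensor product $E\otimes E'$.

We have $\langle x'\otimes y',z_0\rangle=0$ for total $x',y'$, hence for all
$x'\in U_{A^\perp}$ and $y'\in U_{B^\perp}$. A linear form on $E$ that
annihilates $D$ induces a continuous form on $\Ev A$, which is in $U_{A^\perp}$
by~\eqref{eq:ann}. The same holds for $E'$. So $z_1$ vanishes in
$E/D\otimes E'/D'$, that is, $z_1\in D\otimes E'+E\otimes D'$. Lifting this
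decomposition approximates $z_0$ modulo $V_{J'\times K'}$.

\emph{Case $\wn A$.} A total $F$ is a power series equal to $1$ on
$\T(A^\perp)$. By Lemma~\ref{l:mix} and contraction, $(\hat x-1)H$ is in
$\dir\cPrf(\wn A)$ for all $x\in\T(A)$ and $H\in\Ev{\wn A}$. Since
$1\in\Prf(\wn A)$, it suffices to write $F-1$ as a finite sum of such products
on each $\kk^{J'}$, for $J'$ antifinitary in $A$.

We enlarge $J'$ so that $\kk^{J'}$ contains a total vector $p'$. On $\kk^{J'}$,
the function $F-1$ is a polynomial. It vanishes on the common zeros of the
affine forms $\hat x-1$, for $x\in\T(A)$, because $\T(A^\perp)=\T(A)^\bullet$.
With the origin moved to $p'$, these forms are linear. Choose a maximal
independent family among them and extend it to a basis of the span of the
coordinate forms. These new variables take arbitrary values on $\kk^{J'}$, and
$F-1$ vanishes whenever those of the chosen family do. As $\kk$ is infinite,
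each monomial of $F-1$ is divisible by one of them. This is the required
decomposition. It extends the lemma on spanning polynomials
of~\cite[\S3]{tasson} to infinitely many variables.

Finally, if $A$ contains no $\oc$, an induction shows that the whole web of
$A^\perp$ is finitary. Then $\Ev A$ is discrete and $\Prf(A)$ is closed.\qed
\end{proof}

\section*{Conclusion}

Beyond first order, a total functional may observe its argument at non-total
inputs, whereas a barycentric term can only pass on the defects it receives.
Theorem~\ref{th:def} measures this difference exactly.
Theorems~\ref{th:comp} and~\ref{th:ll} show that one constant, or one axiom,
removes it up to limits. Two questions remain. We have described the closure of
$\Def(A)$ at higher types, but not $\Def(A)$ itself or its sequential limits.
We have also not treated additive units or propositional variables, for which
a uniformity condition as in~\cite{loader,tah} would be needed.

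\appendix
\section{Complexity of derivability}\label{a:np}

\begin{proof}[Proposition~\ref{p:np}]
By Theorem~\ref{th:def}, the problem is to decide whether $a$ has a normal
derivation.

\emph{Membership.} Let $\|o\|=1$ and
$\|([a_1,\dots,a_r],b)\|=1+\sum_i\|a_i\|+\|b\|$. Let $\|m\|$ be the sum of the
sizes of the indices of the factors of $m$. In a normal derivation of
$m\vdash a$, let $N$ count each (var) and (abs) once, and each (app) once per
premise. A simultaneous induction gives $N\leq\|m\|+\|a\|-1$ in general, and
$N\leq\|m\|-\|a\|+1$ when the last rule is (var) or (app).

A maximal block of rules (one) and (mul) with $s$ hypotheses can be replaced by
a block of at most $s+1$ rules: start from its rightmost leaf and multiply by
the other hypotheses in turn. Every point in a normal derivation of $1\vdash a$
is a subexpression of $a$, and every monomial has at most $N$ factors. So a
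derivable point has a derivation of polynomial size. This derivation, including
its side conditions, can be checked in polynomial time.

\emph{Hardness.} Bin packing asks whether items of sizes $s_1,\dots,s_r\geq1$ fit
into $l\geq1$ bins of capacity $K$. It is NP-complete with numbers in
unary~\cite{gj}. Put
\begin{gather*}
c_i=([\pd^{s_i}],\pv),\qquad b_j=([\pd^K,\pv^j],\pv),\\
h=([b_1,\dots,b_l],\pv),\qquad a=\bigl([h],([c_1,\dots,c_r],\pv)\bigr).
\end{gather*}
The point $a$ is true. We use variables $H:\bool_2$, $g:\bool_1$ and $y:\bool$.

Suppose that a packing exists. Rule (app) gives $g_{c_i}y_\pd^{s_i}\vdash\pv$.
Starting from (one), multiply these judgements for the items of the $j$-th bin.
Multiply further by $y_\pd$ and $y_\pv$ until their exponents are $K$ and $j$,
and abstract $y$. This derives $b_j$ from the product of the $g_{c_i}$ of that
bin. Apply $H_h$ and abstract $g$ and $H$. All the integers $\mu!/\nu!$ equal
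$1$, because the $b_j$ are distinct and the arguments of each $g_{c_i}$ are
identical.

Conversely, take a normal derivation of $a$. No $b_j$ is a $c_i$, so it ends
with two rules (abs), from $H_h\prod_ig_{c_i}\vdash\pv$. Above them, $H_h$ is
applied once, and so is each factor $g_{c_i}$. Again because no $b_j$ is a
$c_i$, each of the $l$ arguments of $H_h$ ends with (abs). Each of these binds
exactly $K$ axioms $y_\pd\vdash\pd$, and there is no other binder.

Start from an argument $m\vdash\pd$ of $g_{c_i}$ and follow the second premises
of the rules (mul) upwards. Since $h$ and the $c_i$ end with $\pv$, we reach an
axiom $y_\pd\vdash\pd$. Distinct arguments lead to distinct axioms. No (abs) is
crossed on the way, so the application of $g_{c_i}$ lies inside one argument of
$H_h$, and it uses $s_i$ of the $K$ axioms bound there. This is a packing.\qed
\end{proof}

\section{Splitting and promotion}\label{a:ll}

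\begin{proof}[Lemma~\ref{l:split}]
Fix $p\in\T(A)$ and $p'\in\T(A^\perp)$, and let $\eta(x)=\langle p',x\rangle p$.
If $\sigma$ projects onto $U_A$, then $(\id-\eta)\sigma$ projects onto $D_A$. If
$\pi$ projects onto $D_A$, then $\eta+\pi(\id-\eta)$ projects onto $U_A$. So
$D_A$ is split iff $U_A$ is. Moreover, by~\eqref{eq:ann}, the transpose of
$\id-\pi$ projects onto $U_{A^\perp}$. The property is thus stable under
negation, and it suffices to treat $1,\with,\otimes,\oc$ by induction. Note that
every $U_A$ is closed, by~\eqref{eq:ann}.

We have $D_1=0$ and $D_{A\with B}=D_A\times D_B$. The tensor product of
projectors onto $U_A$ and $U_B$ projects onto the closed span of the
$x\otimes y$ with $x,y$ total, which is $U_{A\otimes B}$. Finally,
$\tau(x)=p+\pi(x-p)$ is a continuous affine retraction onto $\T(A)$. Its
promotion is a continuous linear map sending $x^\oc$ to $\tau(x)^\oc$. As the
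$x^\oc$ span a dense subspace, this map is a projector onto $U_{\oc A}$.\qed
\end{proof}

\begin{proof}[Lemma~\ref{l:prom}]
The polar of $\{y^\oc\mid y\in S\}$ consists of the scalar power series equal to
$1$ on $S$. It is not empty, so the closed affine hull is the bipolar. It
therefore suffices to show that a scalar power series $F$ that vanishes on $S$
vanishes on $\overline S$.

After a translation, $S$ is a linear subspace. Let $\pi$ be a continuous
projector onto $\overline S$. Since $F(ty)$ is a polynomial in $t$, the
homogeneous components of $F$ vanish on $S$. So we may assume that $F$ has degree
at most $n$, and we use induction on $n$. The case $n=0$ is trivial.

For $y\in S$, the series $x\mapsto F(x+y)-F(x)$ has degree less than $n$. It
vanishes on $S$, hence on $\overline S$. Consequently, for $x\in\overline S$, the
series $y\mapsto F(x+y)-F(y)-F(x)$ vanishes on $S$. It also has degree less than
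$n$, so it vanishes on $\overline S$. Thus the power series $G=F\circ\pi$ is
additive.

For finitely supported $x$, we get $G(x)=\sum_aG(x_ae_a)$. So each monomial of
$G$ is a power of a single coordinate. The set $J'$ of the coordinates that
occur is antifinitary, by~\eqref{eq:fin}, and $G$ is constant on the cosets of
$V_{J'}$. The coset of any $x\in\overline S$ meets $S$. Hence
$F(x)=G(x)=0$.\qed
\end{proof}

\end{document}
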